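\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mf}{\mathfrak{m}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tor}{\operatorname{Tor}}

\begin{document}

\title[Intersections of Veronese ideals]{A short proof of componentwise linearity for intersections of Veronese ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $J\subseteq[n]$, write $\mf_J$ for the ideal of $k[x_1,\dots,x_n]$ generated by the variables indexed by $J$. Francisco and Van Tuyl proved that $I=\mf_{J_1}^{a_1}\cap\cdots\cap\mf_{J_s}^{a_s}$ is componentwise linear if $s\le 3$, and also if $J_i\cup J_l=[n]$ for all $i\ne l$. We derive both statements from one exchange lemma, whose proof is a single count. In both cases each variable lies in at most one of the ideals $\mf_{J_i}$ or is missing from at most one. When the variables of the latter kind are listed first, every component of $I$ has linear quotients in lexicographic order. The same lemma shows that $I$ itself has linear quotients.
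\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Fix a field $k$, and put $R=k[x_1,\dots,x_n]$ and $[n]=\{1,\dots,n\}$. A subset $J\subseteq[n]$ determines the ideal $\mf_J=(x_p : p\in J)$, whose powers are called {\bf Veronese ideals}. This note concerns their intersections
\begin{equation}\label{e.I}
I=\mf_{J_1}^{a_1}\cap\cdots\cap\mf_{J_s}^{a_s}.
\end{equation}
Among these are the squarefree monomial ideals, their symbolic powers, and the ideals of fat points supported at coordinate vertices.

Write $(I_d)$ for the ideal generated by the forms of degree $d$ in $I$. Following Herzog and Hibi \cite{HH}, we call $I$ {\bf componentwise linear} if every $(I_d)$ has a linear resolution. Our aim is a short proof of the following result of Francisco and Van Tuyl \cite[Theorem 3.1, Corollary 3.2, and Theorem 4.3]{FVT}.

\begin{theorem}\label{t.main}
Let $I$ be as in \eqref{e.I}, with arbitrary exponents and over any field.
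\begin{enumerate}
\item[(a)] If $s\le 3$, then $I$ is componentwise linear.
\item[(b)] If $J_i\cup J_l=[n]$ for all $i\ne l$, then $I$ is componentwise linear, and each $(I_d)$ is polymatroidal.
\end{enumerate}
\end{theorem}

The proof in \cite{FVT} proceeds in stages. Part (b) comes first, by an induction on systems of inequalities. A lemma on adjoining variables then gives the case $s=2$. For $s=3$, the components of an intersection of two ideals are cut into polymatroidal layers and shown to have linear quotients. One then deletes the generators outside the third ideal and analyzes how the colon ideals change.

Later work has studied exchange properties of these ideals. Mohammadi and Moradi \cite{MM} showed that several families of the form \eqref{e.I} are weakly polymatroidal, or have components that are weakly polymatroidal in the sense of Kokubo and Hibi \cite{KH}. Qureshi and Bandari \cite[Section 2]{QB} raised the question of whether intersections of three Veronese ideals have some exchange property. They showed that the non-pure dual exchange property can fail, and that $I$ is weakly polymatroidal when $J_1\cap J_3=\emptyset$ and $a_1\ge a_2\ge a_3$. For three arbitrary sets, the only earlier proof of Theorem~\ref{t.main}(a) that we know is the original one.

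Our observation is that, after the variables are renumbered, both hypotheses of Theorem~\ref{t.main} imply the following condition:
\begin{equation}\tag{$*$}\label{e.star}
\text{for all $t<p$ in $[n]$, at most one $i$ satisfies $p\in J_i$ and $t\notin J_i$.}
\end{equation}
In Section~\ref{s.family} we show that \eqref{e.star} gives an exchange property, and with it lexicographic linear quotients for every $(I_d)$. The argument needs no reduction to fewer sets or variables, no description of the minimal generators of $I$, and no polymatroid theory. Its only homological input is the standard Lemma~\ref{l.lq}, whose proof we include. Theorem~\ref{t.main} is deduced in Section~\ref{s.three}. Section~\ref{s.app}, which is not needed for that theorem, shows that $I$ itself has linear quotients.

\medskip
\noindent
{\bf Attribution.} The use of linear quotients on each $(I_d)$ is already in \cite{FVT}. Passing from an exchange at the first differing variable to lexicographic linear quotients is the method of \cite{KH}, and \cite{MM} applied it to ideals of the form \eqref{e.I}. Our description of \cite{MM} relies on its abstract, on \cite{QB}, and, in Example~\ref{e.more}, on recollection. Taking a union of tight constraints is a familiar device in polymatroid theory, and the splitting in Section~\ref{s.app} is Ficarra's \cite{Fi}. What we add is condition \eqref{e.star}, the count in Lemma~\ref{l.exchange}, and the fact that they apply to any three sets.

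\section{Preliminaries}\label{s.prelims}

We allow empty sets and zero exponents in \eqref{e.I}, with $\mf_\emptyset=(0)$ and $\mf_J^0=R$. The exponent of $x_p$ in a monomial $u$ is denoted by $u_p$. For a monomial or an integer vector $w$, and for $A\subseteq[n]$, put $w(A)=\sum_{p\in A}w_p$. A monomial $u$ then satisfies
\begin{equation}\label{e.member}
u\in I \quad\Longleftrightarrow\quad u(J_i)\ge a_i \ \text{ for } i=1,\dots,s.
\end{equation}
For monomials of equal degree, $u>_{\mathrm{lex}}v$ means that $u_t>v_t$ at the first index $t$ where they differ. We write $\G(M)$ for the set of minimal monomial generators of a monomial ideal $M$.

\begin{definition}[\cite{HT}]
A monomial ideal $M$ has {\bf linear quotients} if $\G(M)$ can be listed as $g_1,\dots,g_m$ so that each $(g_1,\dots,g_{r-1}):g_r$ with $r\ge2$ is generated by variables.
\end{definition}

An ideal $M$ generated in degree $d$ has a {\bf linear resolution} if $\tor_i^R(M,k)$ is concentrated in degree $i+d$ for all $i$. The zero ideal satisfies both definitions trivially.

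\begin{lemma}[{\cite[Lemma 4.1]{CH}}]\label{l.lq}
A monomial ideal that is generated in one degree $d$ and has linear quotients has a linear resolution.
\end{lemma}

\begin{proof}
Put $M_r=(g_1,\dots,g_r)$ and $M_0=(0)$. The module $M_r/M_{r-1}\cong (R/(M_{r-1}:g_r))(-d)$ is resolved by a shifted Koszul complex on a set of variables, so its $\tor_i$ is concentrated in degree $i+d$. By the long exact sequence of $\tor$ and induction on $r$, the same holds for $M_r$.
\end{proof}

The next notion is needed only for the last assertion of Theorem~\ref{t.main}(b).

\begin{definition}
A monomial ideal $M$ generated in one degree is {\bf polymatroidal} if, whenever $u,v\in\G(M)$ and $u_t>v_t$, there is an index $j$ with $v_j>u_j$ and $x_ju/x_t\in M$.
\end{definition}

\section{A family of componentwise linear ideals}\label{s.family}

In this section $s$ is arbitrary. We begin with the exchange lemma.

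\begin{lemma}\label{l.exchange}
Assume \eqref{e.star}. Let $u,v\in I$ be monomials with $\deg u\le\deg v$ and $u\nmid v$, and let $t$ be the least index with $u_t>v_t$. Then there is an index $j$ with $v_j>u_j$ and $x_tv/x_j\in I$.
\end{lemma}

\begin{proof}
Put $w_p=v_p-u_p$ for $p\in[n]$. Call $J_i$ {\bf critical} if $t\notin J_i$ and $v(J_i)=a_i$, and let $U$ be the union of the critical sets. Each critical set has $w(J_i)=a_i-u(J_i)\le0$. By \eqref{e.star}, an index $p$ lying in more than one critical set is less than $t$, so it has $w_p\ge0$. Hence
\[
w(U)\ \le\ \sum_{J_i\text{ critical}}w(J_i)\ \le\ 0.
\]
As $w([n])\ge0$, the entries of $w$ outside $U$ have nonnegative sum. One of them is $w_t<0$, so $w_j>0$ for some $j\notin U$.

Passing from $v$ to $x_tv/x_j$ lowers $v(J_i)$ only if $j\in J_i$ and $t\notin J_i$, and then only by one. Such a set is not critical, since $j\notin U$, and so $v(J_i)>a_i$. Thus $x_tv/x_j\in I$ by \eqref{e.member}.
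\end{proof}

\begin{theorem}\label{t.lex}
Assume \eqref{e.star}. Then every $(I_d)$ has linear quotients in descending lexicographic order. In particular, $I$ is componentwise linear.
\end{theorem}

\begin{proof}
Fix a monomial $v\in I$ of degree $d$, and let $L$ be generated by the monomials $u\in I$ of degree $d$ with $u>_{\mathrm{lex}}v$. The ideal $L:v$ is generated by the corresponding monomials $u/\gcd(u,v)$. Given such a $u$, let $t$ be the first index at which $u$ and $v$ differ, so that $x_t$ divides $u/\gcd(u,v)$. The index $j$ supplied by Lemma~\ref{l.exchange} has $v_j>u_j$, which forces $j>t$. Therefore $x_tv/x_j>_{\mathrm{lex}}v$, so $x_tv/x_j\in L$ and $x_t\in L:v$. Every generator of $L:v$ is thus a multiple of a variable in $L:v$. This proves the first claim, and Lemma~\ref{l.lq} gives the second.
\end{proof}

\section{Three Veronese ideals and the polymatroidal family}\label{s.three}

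It remains to number the variables.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Call an index {\bf common} if it is missing from at most one of $J_1,\dots,J_s$. Under either hypothesis, an index that is not common lies in at most one of the sets. Indeed, in (a) it is missing from at least two of at most three sets, and in (b) all indices are common.

Renumber the variables so that the common indices come first. If $t<p$, then $t$ is common or $p$ is not. That is, at most one set misses $t$, or at most one set contains $p$. So \eqref{e.star} holds, and $I$ is componentwise linear by Theorem~\ref{t.lex}.

The polymatroidal assertion in (b) follows from the same count, applied to the complements $K_i=[n]\setminus J_i$, which are pairwise disjoint. Let $u,v\in I$ be monomials of degree $d$ with $u_t>v_t$, and put $w_p=v_p-u_p$. Let $U$ be the union of those $K_i$ for which $t\in J_i$ and $u(J_i)=a_i$. Each of them has $w(K_i)=-w(J_i)=a_i-v(J_i)\le0$, so $w(U)\le0$. Since $w([n])=0$, $t\notin U$, and $w_t<0$, some $j\notin U$ has $w_j>0$. Passing from $u$ to $x_ju/x_t$ lowers $u(J_i)$, by one, only if $t\in J_i$ and $j\in K_i$. In that case $u(J_i)>a_i$, because $j\notin U$. Hence $x_ju/x_t\in(I_d)$.
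\end{proof}

\begin{remark}
The proof shows that, for any $s$, the ideal $I$ is componentwise linear provided each index lies in at most one of the sets or is missing from at most one. Four sets are the fewest for which this can fail, since an index may then lie in exactly two. Every index does so in
\[
(x_1,x_2)\cap(x_2,x_3)\cap(x_3,x_4)\cap(x_1,x_4)=(x_1x_3,x_2x_4),
\]
the example used in \cite{FVT} to show that componentwise linearity can fail for $s=4$.
\end{remark}

\begin{example}\label{e.more}
Condition \eqref{e.star} also holds for the following two families.

(i) Suppose that all pairwise intersections of $J_1,\dots,J_{s-1}$ equal one set $C$, and that $J_s$ is disjoint from $J_1,\dots,J_{s-1}$. The indices in $C$ are common and every other index lies in at most one set, so we list $C$ first. This family is treated in \cite{MM} and \cite[Theorem 2.1]{QB}.

(ii) Suppose that $J_i\cup J_l=[n]$ for all $i<l<s$, and let $J_s$ be arbitrary. List the elements of $J_s$ first. Then $J_s$ never contains $p$ while missing an index $t<p$, and at most one other set misses $t$. To our recollection, this family too is shown in \cite{MM} to have weakly polymatroidal components.
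\end{example}

\section{An application: linear quotients for the whole ideal}\label{s.app}

So far we have used Lemma~\ref{l.exchange} only for monomials of equal degree. Its general form allows us to run the splitting argument of \cite{Fi}, which was also adapted in \cite[Section 1]{QB}.

\begin{theorem}\label{t.whole}
If \eqref{e.star} holds, then $I$ has linear quotients. In particular, every intersection of three Veronese ideals has linear quotients.
\end{theorem}

\begin{proof}
We induct on $n+a_1+\cdots+a_s$, and we may assume that $I$ is neither $(0)$ nor $R$. Choose a monomial $u\in I$ of least degree, and let $t$ be the least index with $u_t>0$. Put
\[
I'=I:x_t \qquad\text{and}\qquad I''=I\cap k[x_p: p\ne t].
\]
The ideal $I'$ is obtained from \eqref{e.I} by lowering by one each positive $a_i$ with $t\in J_i$. At least one exponent drops, because $u/x_t\in I'\setminus I$. The ideal $I''$ has the form \eqref{e.I} for the sets $J_i\setminus\{t\}$, which still satisfy \eqref{e.star}. By induction, both ideals have linear quotients.

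We claim that $\G(I)=x_t\G(I')\sqcup\G(I'')$. The minimal generators of $I$ not divisible by $x_t$ are exactly those of $I''$, and $x_tg\in\G(I)$ clearly implies $g\in\G(I')$. Conversely, let $g\in\G(I')$, and suppose that $x_tg/x_p\in I$ for some variable $x_p$ dividing $x_tg$. The minimality of $g$ gives $x_p\nmid g$. Thus $p=t$, $g_t=0$, and $g\in I$. Lemma~\ref{l.exchange}, applied to $u$ and $g$, now gives $g/x_j\in I'$ for some $j$. This contradiction proves the claim.

List $x_t\G(I')$ first and $\G(I'')$ second, each in an order giving linear quotients. The colon ideals in the first block are those of $I'$. If $v\in\G(I'')$, then $v\in I'$ and $x_t\nmid v$, so $(x_tI'):v=(x_t)$. Hence the colon ideal at $v$ is generated by $x_t$ together with the variables that generate the corresponding colon ideal for $I''$.
\end{proof}

\end{document}
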